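\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Invariants of exceptional groups]{Vector invariants of exceptional groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $Spin(7)$ act on several spinors, or let an exceptional simple group act on several copies of its smallest non-trivial Weyl module. We find all characteristics $p$ in which the invariants are spanned by the same contractions of forms of degree at most $4$ as in characteristic zero. The condition is $p\neq 2$ for $G_2$ and $Spin(7)$, $p\neq 2,3$ for $F_4$, $E_6$ and $E_7$, and $p\neq 2,3,5,7$ for $E_8$.
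\end{abstract}
\maketitle

\section*{Introduction}

Schwarz \cite{schw} found the invariants of several complex octonions under $G_2$ and $Spin(7)$. Zubkov and Shestakov \cite{zs} proved that his generators, whose degrees do not exceed $4$, remain generators in every odd characteristic. They also pointed to the other exceptional groups as a possible application of their methods. For $G_2$, Lopatin and Zubkov \cite{lz} later obtained a minimal generating set in odd characteristic and separating invariants in characteristic $2$.

For the larger groups one allows, besides multiplication, summation over dual bases (the convolution of \cite{zs}). We call the resulting invariants {\it contractions}. In characteristic zero, descriptions by contractions are known: see \cite{ilt} for $F_4$ and the adjoint modules, \cite{gsz} for $F_4$, and \cite{schr} for a general principle. We know of no such result for $F_4$, $E_6$, $E_7$ or $E_8$ in positive characteristic.

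We extend the theorem of Zubkov and Shestakov to all exceptional groups, with the exact range of characteristics. Consider the following table.
\[
\begin{array}{c|c|l|l}
G&\dim V&\text{basic forms}&\text{excluded primes}\\ \hline
G_2&7&t(xy),\ t((xy)z)&2\\
Spin(7)&8&\text{scalar product, Cayley $4$-form}&2\\
F_4&26&\text{trace form, cubic norm}&2,3\\
E_6&27&\text{pairing, cubic norms on $V$ and $V^*$}&2,3\\
E_7&56&\text{symplectic form, quartic form}&2,3\\
E_8&248&(x,y),\ ([x,y],z)&2,3,5,7
\end{array}
\]
{\it If the characteristic is not excluded, then the invariants of any number of vectors (and covectors, for $E_6$) are spanned by the contractions of the basic forms. In each excluded characteristic this fails already for one vector} (Theorem \ref{main}). For a given number of vectors, one finite set of contractions generates the invariants in all non-excluded characteristics (Corollary \ref{uniform}). The first two rows give back the theorem of \cite{zs} (Remark \ref{back}). We do not find minimal generating sets, nor generators in the excluded characteristics.

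The first two sections fix the notation and recall facts about good filtrations. The third disposes of the excluded characteristics. In the fourth we build, by contractions, modules whose highest weights are the fundamental weights. The group $E_7$ in characteristic $7$ needs a separate argument there.

The fifth section studies covariants of the adjoint module of $E_8$, using the vanishing theorem of Kumar, Lauritzen and Thomsen \cite{klt}. In the sixth we reduce polynomial invariants to multilinear ones. This follows the plan of \cite[Proposition 6.2]{zs}, but we do not need its hypothesis that all exterior powers of $V$ have good filtrations.

In the seventh section the multilinear invariants are reduced to trilinear ones by the light ladder method of Elias \cite{elias}, which goes back to Libedinsky (see also \cite{bodish}). The key step is Proposition \ref{triples}. It produces all the required trilinear forms by subdividing triangles in the weight lattice. The picture of a contraction as a triangulated polygon comes from \cite{fkk}.

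\section{Basic forms and contractions}

Unless stated otherwise, $F$ is an algebraically closed field of characteristic $p\geq0$. The group $G$ is a simply connected group from the table, $\g$ is its Lie algebra, and $V$ is the Weyl module of the indicated dimension. For $E_6$, any copy of $V$ in $V^n$ or $V^{\otimes n}$ may be replaced by $V^*$. We use the standard models, which are defined over $\mathbb Z$ (see \cite{sv, krut}).

The groups $Spin(7)$ and $G_2$ act on the split octonions $\bf O$ and on the traceless octonions, respectively. The Cayley form is the skew-symmetric $Spin(7)$-invariant of degree $4$.

Let $\bf A$ be the space of Hermitian $3\times3$ matrices over $\bf O$. It carries the trace form $t(a,b)$, the cubic norm $N$, and the adjoint $a^\#$ with linearization $a\times b$. The groups $E_6$ and $F_4$ act on $\bf A$ and on its traceless part, respectively.

For $E_7$, the space $V$ consists of the quadruples $(\alpha,a,b,\beta)\in F\oplus{\bf A}\oplus{\bf A}\oplus F$. The symplectic form is $\alpha\beta'-\beta\alpha'-t(a,b')+t(b,a')$, and the quartic form is
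\[\Delta=(\alpha\beta-t(a,b))^2+4\alpha N(b)+4\beta N(a)-4t(a^\#,b^\#).\]
The parabolic subgroup of type $E_6$ has unipotent radical consisting of the maps
\begin{equation}\label{radical}
(\alpha,a,b,\beta)\mapsto\bigl(\alpha,\ a+\alpha z,\ b+a\times z+\alpha z^\#,\ \beta+t(b,z)+t(a,z^\#)+\alpha N(z)\bigr),
\end{equation}
where $z\in\bf A$. For $E_8$ we have $V=\g$.

As basic forms, $N$ and $\Delta$ are replaced by their complete polarizations. Let $p$ be non-excluded. For $G\ne E_6$ the basic bilinear form identifies $V$ with $V^*$. A {\it multilinear contraction} is obtained from a product of basic forms in distinct variables by choosing disjoint pairs of variables and summing each pair over dual bases of $V$ and $V^*$. A {\it contraction} is the result of substituting generic vectors, with repetitions allowed, into a multilinear contraction. In any characteristic, a {\it restitution} is a sum of polynomials obtained by such substitutions from arbitrary multilinear invariants. Thus every contraction is a restitution.

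A linear map between tensor products of copies of $V$ and $V^*$ is {\it constructible} if the corresponding multilinear form is a linear combination of multilinear contractions. The image of a constructible idempotent is a {\it constructible module}. A map between such modules is constructible if it becomes so after composition with the projection and the inclusion. Constructible maps include the permutations of tensor factors. They are closed under linear combinations, composition, tensor products, and the identifications $\Hom(X\otimes Y,Z)=\Hom(X,Z\otimes Y^*)$. If $X$ is constructible and $k!\neq0$ in $F$, then $\Lambda^kX$ and $S^kX$ are constructible.

\section{Good filtrations}

Fix a maximal torus $T$ and the Borel subgroup $B=TU$ of the positive roots, with Lie algebras $\ft$ and $\fb=\ft\oplus\fu$. Let $W$ be the Weyl group. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki. The invariant forms on weights and on $\g$ are normalized so that long roots have square length $2$. We write $V(\lambda)$ for the Weyl module and $H^0(\lambda)$ for the induced module of highest weight $\lambda$.

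\begin{pr}\label{facts}
The following facts are known.
\begin{enumerate}
\item A module $M$ has a good filtration if and only if $\Ext^1_G(V(\lambda),M)=0$ for all dominant $\lambda$. Such modules are acyclic. Their class is closed under tensor products, direct summands, and cokernels of injective maps.
\item If $M$ has a Weyl filtration, then $\dim\Hom_G(M,H^0(\lambda))$ is the multiplicity of the Weyl character $\chi(\lambda)$ in the character of $M$.
\item A finite-dimensional module $M$ has a good filtration if and only if $\dim M=\sum_\lambda\dim M^U_\lambda\cdot\dim H^0(\lambda)$.
\item A finite-dimensional module with a good filtration is a quotient of a tilting module by a submodule with a good filtration. Indecomposable tilting modules are classified by their highest weights.
\item Restriction from $E_7$ to $E_6$, and from $E_6$ to $F_4$, preserves good filtrations.
\item Let $G=E_8$ and $p\geq7$. Then $F[\g]$ has a good filtration. If $(\nu,\alpha)\geq-1$ for all positive roots $\alpha$, then $R^i\ind_B^G(F[\fu]\otimes F_{-\nu})$ vanishes for $i>0$ and has a good filtration for $i=0$.
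\end{enumerate}
\end{pr}

See \cite[II.4 and II.E]{jan}, together with \cite{vdk} for $F_4\subset E_6$ and \cite{klt} for the last assertion. Item (3) holds because the filtration of $M$ by highest weights has, for each $\lambda$, one section, which embeds into $M_\lambda^U\otimes H^0(\lambda)$. If $p$ is not excluded, then $V$ is simple \cite{lub}, so its tensor powers are tilting.

\section{The excluded characteristics}

\begin{pr}\label{sharp}
If $p$ is excluded, then some homogeneous element of $F[V]^G$ is not a restitution.
\end{pr}
\begin{proof}
A homogeneous restitution in one vector has the form $\phi(x,\ldots,x)$, with $\phi$ a multilinear invariant. By Proposition \ref{facts}(2), the dimension of the space of $k$-linear invariants does not depend on $p$.

For $G_2$ and $Spin(7)$, the bilinear invariants are the multiples of the polarized octonion norm. They vanish on the diagonal if $p=2$, so the norm is not a restitution. For $F_4$ and $E_6$, the trilinear invariants on $V$ are the multiples of the polarized norm $N$, whose value on the diagonal is $6N$. So $N$ is not a restitution for $p=2,3$.

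Let $G=E_7$. If $p=2$, then the square root $\alpha\beta+t(a,b)$ of $\Delta$ is invariant, while all bilinear invariants are alternating. Let $p=3$. The $4$-linear invariants form a space of dimension $4$. It contains the three products of symplectic forms, which are linearly independent, and the polarization of $\Delta$. Evaluate these at $(1,0,0,0)$ and the three vectors $(0,0,E_{ii},0)$. The products vanish and the polarization takes the value $4$, so the four forms are a basis. All of them vanish on the diagonal, hence $\Delta$ is not a restitution.

Let $G=E_8$. The normalized form on $\g$ is non-degenerate for every $p$. Since $(\omega_4,\omega_4)=30$ and $(\omega_3,\omega_3)=14$, we can choose $i$ such that the image $h\in\ft$ of $\omega_i$ satisfies $(h,h)=0$. The Levi subgroup with simple roots $\alpha_j$, $j\neq i$, has fixed space $Fh$ in $\g$. So for any multilinear invariant $\phi$ of positive degree, the linear form $\phi(h,\ldots,h,\cdot)$ is a multiple of $(h,\cdot)$. Hence $\phi(h,\ldots,h)=0$. But $\ad h$ is not nilpotent, so some non-leading coefficient of the characteristic polynomial of $\ad x$ is non-zero at $h$.
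\end{proof}

From now on $p$ is not excluded.

\section{Modules with fundamental highest weights}

\begin{lm}\label{degree4}
For $Spin(7)$, $F_4$, $E_6$ and $E_7$, every $G$-endomorphism of $V\otimes V$ is constructible.
\end{lm}
\begin{proof}
The tilting modules $S^2V$ and $\Lambda^2V$ have pairwise distinct Weyl factors, of the following dimensions.
\[
\begin{array}{c|c|c|c|c}
&Spin(7)&F_4&E_6&E_7\\ \hline
S^2V&1,\ 35&1,\ 26,\ 324&27,\ 351&133,\ 1463\\
\Lambda^2V&7,\ 21&52,\ 273&351'&1,\ 1539
\end{array}
\]
So we need, for each entry, as many independent constructible endomorphisms as there are factors. The identity is one. For each factor of dimension $1$, the bilinear form gives an endomorphism of rank $1$. The cubic forms give endomorphisms $S^2V\to V^*\to S^2V$ of rank $26$ and $27$. Comparing ranks, we see that these maps are independent. It remains to find a non-scalar endomorphism in three cases.

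For $Spin(7)$, the Cayley form defines a non-zero endomorphism of $\Lambda^2V$. It is not scalar, because the form vanishes at all $(x,y,x,y)$. For $E_7$, the polarization of $\Delta$ defines an endomorphism of $S^2V$. It is not scalar, because products of symplectic forms vanish on the diagonal and $24\Delta\neq0$. For $F_4$, send $a\wedge b$ to the commutator of the Jordan multiplications by $a$ and $b$, viewed in $\mathfrak{so}(V)\simeq\Lambda^2V$. This map is constructible and non-zero. Its values are derivations of $\bf A$, so its rank is at most $52$.
\end{proof}

For $F_4$, $E_6$ and $E_7$, the trace form of $V$ on $\g$ is $6$, $6$ and $12$ times the normalized form, hence is non-degenerate. By Lemma \ref{degree4}, the orthogonal projection of $\End(V)$ onto $\g$ is constructible. Thus for these groups, and evidently for $E_8$, the module $\g$ and its action on each constructible module are constructible. So is the operator $\Omega=\sum y_a\otimes y^a$ on a tensor product, where $y_a$ and $y^a$ are dual bases of $\g$. On a Weyl factor $V(\nu)$ of $V(\lambda)\otimes V(\mu)$ it acts by $\frac12(c(\nu)-c(\lambda)-c(\mu))$, where $c(\nu)=(\nu,\nu+2\rho)$.

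We define the following auxiliary modules.

{\it The group $Spin(7)$.} Let $Y\subset\End(V)\simeq V\otimes V$ be the $7$-dimensional space of Clifford multiplications. The trace form is non-degenerate on $Y$, so $Y$ is constructible. Its highest weight is $\omega_1$.

{\it The group $E_8$.} The Weyl factors of $S^2\g$ have highest weights $2\omega_8,\omega_1,0$, and $\Omega$ acts on them by $2,-12,-60$. So the generalized eigenspace $Y$ for $-12$ is a constructible module isomorphic to $V(\omega_1)$. The Weyl factors of $\g\otimes Y$ have highest weights $\omega_1+\omega_8>\omega_2>\omega_7>\omega_1>\omega_8$, and $\Omega$ acts on the first two by $2$ and $-6$. The generalized eigenspace $Y'$ for $-6$ is constructible, with highest weight $\omega_2$.

{\it The group $E_7$.} The Weyl factors of $V\otimes\g$ have highest weights $\omega_1+\omega_7>\omega_2>\omega_7$, and $\Omega$ acts on them by $1,-6,-18$. If $p\neq7$, let $Y\simeq V(\omega_2)$ be the generalized eigenspace for $-6$.

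If $p=7$, let $\theta$ be the projection onto the generalized eigenspace for $1$, followed by $\Omega-1$. This constructible map factors as
\[V\otimes\g\to V(\omega_2)\to H^0(\omega_2)\to V\otimes\g.\]
It is non-zero. Indeed, the weight space of weight $\omega_2$ has a basis of products of weight vectors with orthogonal weights, and in this basis $\Omega$ has zero diagonal. So the image $Y$ of $\theta$ is the simple module of highest weight $\omega_2$. Fix a non-degenerate invariant bilinear form on $Y$, and let $\psi:Y\to V\otimes\g$ be the inclusion. Since $\dim\Hom_G(V\otimes\g,Y)=1$, the map $\psi\psi^*$ is a multiple of $\theta$.

In this one case we enlarge the notion of contraction. We allow variables in $Y$, and add to the basic forms the bilinear form on $Y$, the map $\psi$, and the action $\g\otimes Y\to Y$. The next lemma justifies this. After its proof, ``constructible'' is understood in the enlarged sense.

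\begin{lm}\label{seven}
Let $G=E_7$ and $p=7$. An enlarged multilinear contraction whose free variables all lie in $V$ is constructible in the original sense.
\end{lm}
\begin{proof}
The summations over $Y$ are arranged in chains, with $\psi$ at both ends, and in cycles. A chain contributes an operator $\pm\psi y_1\cdots y_k\psi^*=\pm y_1\cdots y_k\psi\psi^*$, with variables $y_j\in\g$, and this is constructible. A cycle contributes $\pm\tr_Y(y_1\cdots y_k)$. We must show that these traces are constructible.

Regard $\g$ as the left invariant vector fields on $G$. Let $A$ be the algebra of class functions on $G$, and let $\mathfrak m$ be its maximal ideal at $1$. Let $A'$ consist of those $f\in A$ for which the forms $(y_1\cdots y_kf)(1)$ are constructible for all $k$. By the Leibniz rule $A'$ is a subalgebra, and the $k$-th form vanishes for $f\in\mathfrak m^{k+1}$. It therefore suffices to show that $A'$ contains a system of local parameters at $\mathfrak m$.

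Let $\chi_1,\ldots,\chi_7$ be the characters of $\g,Y,\Lambda^2\g,\Lambda^4V,\Lambda^3V,\Lambda^2V,V$. Their highest weights are $\omega_1,\ldots,\omega_7$, so they freely generate $A$. Clearly $\chi_i\in A'$ for $i\neq2$. The character $\chi$ of $\Lambda^7V$ also lies in $A'$. Indeed, $\tr_{\Lambda^7V}(y_1\cdots y_k)$ is a multilinear $GL(V)$-invariant of $y_j\in\End(V)$, hence a linear combination of products of traces \cite{dp}. It remains to prove that $\partial\chi/\partial\chi_2$ is non-zero at $\mathfrak m$.

Let $\gamma$ be the cocharacter $2\omega_2$. Its weights on $V$ are $\pm3,\pm1$, with multiplicities $7,21$. Its weights on $\g$ are $\pm4,\pm2,0$, with multiplicities $7,35,49$. All multiplicities are divisible by $7$, so
\[\chi_i(\gamma(s))=0\quad(i\neq2),\qquad \chi(\gamma(s))=(s^7+s^{-7})^3.\]
The Laurent polynomial $u(s)=\chi_2(\gamma(s))$ is invariant under $s\mapsto s^{-1}$ and has leading term $s^7$. Write $\chi$ as a polynomial in the $\chi_i$, and let $P(\chi_2)$ be the result of setting the other six variables to zero. Then $P(u)=(s^7+s^{-7})^3$, so $P$ is cubic. Differentiating gives $u'=0$. Hence $u=s^7+s^{-7}+c$ with $c\in F$, and $P(z)=(z-c)^3$. Thus $P'(u(1))=12\neq0$.
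\end{proof}

Let $\X$ be the family of all tensor products, including the empty one, of the following constructible modules.
\[
\begin{array}{c|l|l}
G&\text{small modules}&\text{other modules}\\ \hline
G_2&V&\Lambda^2V\\
Spin(7)&V,\ Y&\Lambda^2V\\
F_4&V,\ \g&\Lambda^2V,\ \Lambda^3V\\
E_6&V,\ V^*,\ \g&\Lambda^kV,\ \Lambda^kV^*\ (k=2,3)\\
E_7&V,\ \g,\ Y&\Lambda^kV\ (2\leq k\leq4),\ \Lambda^2\g\\
E_8&\g&\Lambda^k\g\ (2\leq k\leq 5),\ Y,\ \Lambda^2Y,\ Y'
\end{array}
\]
For each $\Lambda^kM$ in this table, the top $k$ weights $\mu_1>\dots>\mu_k$ of $M$ have multiplicity one and exceed all other weights. Their successive differences are the simple roots of a subdiagram of type $A_{k-1}$, whose Weyl group permutes them. Moreover, $(\mu_a,\mu_b)>0$, and $\mu_1+\dots+\mu_k$ is the fundamental weight of the next node of the diagram. It follows that every fundamental weight is the highest weight of a module in the table. Up to constructible isomorphisms, $\X$ is closed under duality.

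Every $X\in\X$ has a unique highest weight, of multiplicity one. Its $W$-conjugates are the {\it extremal} weights of $X$, and all other weights are shorter. For an extremal weight $\nu$, let $x_\nu$ span the weight space $X_\nu$, and let $W_\nu$ be the stabilizer of $\nu$. If a root $\alpha$ is orthogonal to $\nu$, then $\nu+k\alpha$ is not a weight for $k\ne0$. Hence
\begin{equation}\label{fixed}
\text{the subgroup $SL_2$ of a root orthogonal to $\nu$ fixes $x_\nu$.}
\end{equation}

Consider the inclusions $Y\subset V\otimes V$ for $Spin(7)$, $Y\subset V\otimes\g$ for $E_7$, and $Y\subset\g\otimes\g$, $Y'\subset\g\otimes Y$ for $E_8$. In each case, the pairs of weights of the two factors that add up to the highest weight $\nu$ of the submodule are pairs of extremal weights, and form one $W_\nu$-orbit. For $Spin(7)$ they are given by the four weights $(\frac12,\pm\frac12,\pm\frac12)$. In the other cases, comparing lengths shows that they are given by the roots $\alpha$ for which $(\alpha,\nu)$ is maximal; there are $7$, $14$ and $8$ of these. By \eqref{fixed}, every such pair occurs in $x_\nu$ with a non-zero coefficient.

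A {\it splitting} of $X\in\X$ is a constructible map $\sigma:X\to X'\otimes X''$, with $X',X''\in\X$ non-trivial, such that for one (hence every) extremal weight $\nu$
\[\sigma(x_\nu)=\sum_{\eta\in O}c_\eta\,x'_\eta\otimes x''_{\nu-\eta},\qquad c_\eta\neq0.\]
Here we require that $O$ is a $W_\nu$-orbit, that $\eta$ and $\nu-\eta$ are extremal, and that $(\eta,\nu-\eta)\geq0$. We also require that $|O|<p$ or $|W|\neq0$ in $F$.

\begin{lm}\label{split}
Let $X\in\X$ be neither trivial nor small. Then $X$ has a splitting, and its extremal weights are longer than those of any small module.
\end{lm}
\begin{proof}
For a proper tensor product take the identity map, with $|O|=1$. For $\Lambda^kM$ take the comultiplication $\Lambda^kM\to M\otimes\Lambda^{k-1}M$; here $|O|=k$, and $k<p$ if $p>0$. For the $E_8$-modules $Y$ and $Y'$ take the inclusions above. Then $(\eta,\nu-\eta)$ is $0$ and $1$, respectively, and $|W|=2^{14}3^55^27$ is non-zero in $F$.

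In the six rows, the square lengths of the extremal weights of small modules are at most $\frac23,1,2,2,\frac72,2$. Those of the other non-trivial members of $\X$ are at least $2,2,3,\frac{10}3,4,4$.
\end{proof}

\section{Covariants of the group $E_8$}

In this section $G=E_8$ and $p\geq11$, so $p\nmid|W|$. We identify $\g$ with $\g^*$.

A set $I$ of simple roots defines a root system $\Phi_I$, a Weyl group $W_I$, and a parabolic subgroup $P_I\supseteq B$ with Levi factor $L_I$ and Lie algebra $\fp_I=\fl_I\oplus\fu_I$. We regard $L_I$-modules as $P_I$-modules, and weights as linear forms on $\ft$. Put $R=F[\ft]$ and $R^I=R^{W_I}$, and let $R^I_+$ be the part of positive degree. The algebra $R^I$ is freely generated by elements of degrees prime to $p$, and $R^J$ is a graded free $R^I$-module for $J\subseteq I$.

We use the theorems of Chevalley and Kostant, which hold for $p\nmid|W|$ by \cite{veld}. Namely, $F[\fl_I]^{L_I}\simeq R^I$, the map $\fl_I\to\ft/W_I$ is flat and is smooth at the regular elements, and the non-regular elements have codimension at least $3$. Since $P_I\ft$ is dense in $\fp_I$, we also have $F[\fp_I]^{P_I}\simeq R^I$. The algebra $\fl_I$ is the direct sum of its centre and its simple ideals. The gradients of the basic invariants of a simple ideal $E$ are invariant elements of $F[\fp_I]\otimes E$, whose degrees are the exponents of $E$.

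\begin{lm}\label{induced}
Let $J\subseteq I$, and write $\ind$ for $\ind_{P_J}^{P_I}$.
\begin{enumerate}
\item We have $\ind F[\fp_J]=F[\fp_I]\otimes_{R^I}R^J$.
\item Let $E$ be a minuscule $L_I$-module or a simple ideal of $\fl_I$. Let $\mu$ be its lowest weight, and suppose that $J=I\cap\mu^\perp$. Then the natural map
\[F[\fp_I]\otimes E\to\ind(F[\fp_J]\otimes F_\mu)\]
is surjective. Its kernel is zero in the first case, and is freely generated by the gradients in the second.
\end{enumerate}
\end{lm}
\begin{proof}
The induced modules are spaces of sections of line bundles on $P_I\times^{P_J}\fp_J$. The factor $\fu_I$ splits off from both this variety and $\fp_I$. So it suffices to consider the proper map $\pi:L\times^Q\mathfrak q\to\fl$, where $L=L_I$, $\fl=\fl_I$, $Q=L\cap P_J$ and $\mathfrak q=\fl\cap\fp_J$.

(1) The variety $\fl\times_{\ft/W_I}\ft/W_J$ is a complete intersection and is smooth over the regular elements, so it is normal. The map to it from $L\times^Q\mathfrak q$ is proper and birational. Hence the two varieties have the same regular functions.

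(2) Let $\mathcal L$ be the line bundle defined by $\mu$. At a regular semisimple $x\in\mathfrak q$, the gradients take values in the centralizer of $x$, which lies in $\mathfrak q$. So they belong to the kernel. Let $D$ be $F[\fl]\otimes E$ in the first case, and its quotient by the gradients in the second. The gradients are independent at regular elements. Thus $D$ has projective dimension at most $1$ and is locally free outside codimension $3$, so $D$ is reflexive. The module $\pi_*\mathcal L$ is torsion-free, and both modules have rank $|W_I/W_J|$. It is therefore enough to prove surjectivity outside codimension $2$.

Outside codimension $2$, every $x\in\fl$ is conjugate to a regular $h\in\ft$, or to $h+e_\alpha$, where $\pm\alpha$ are the only roots of $L$ vanishing at $h\in\ft$. The map $\pi$ is finite near such an $x$. So we must show that $E\to H^0(\pi^{-1}(x),\mathcal L)$ is onto.

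The fibre $\pi^{-1}(x)$ is the zero scheme of the vector field $x$ on $L/Q$. It lies in the zero scheme of $h$, because $h$ is a linear combination of iterated $p$-th powers of $x$. The latter scheme is smooth. Its components are orbits of the centralizer of $h$: points, and projective lines on which $\mathcal L$ has degree $1$ or $2$. The spaces of sections of $\mathcal L$ on the components are pairwise non-isomorphic simple modules for the centralizer. The module $E$ maps non-trivially to each of them, hence onto their direct sum. Finally, $e_\alpha$ has one double zero on each line, and the sections on the line restrict onto the sections on this double point.
\end{proof}

Let $M$ be a finite-dimensional $G$-module and $\nu$ a weight orthogonal to $J$. Put
\[K_J(M,\nu)=(F[\fp_J]\otimes M\otimes F_{-\nu})^{P_J}.\]
This is an $R^J$-module, graded by the degree in $x\in\fp_J$. Pairing the factor $\g$ with $x$ gives an {\it evaluation map} $K_J(M\otimes\g,\nu)\to K_J(M,\nu)$. Let $C_J(M,\nu)$ be its cokernel. For dominant $\nu$, let $I(\nu)$ be the set of simple roots orthogonal to $\nu$, and put $C(M,\nu)=C_{I(\nu)}(M,\nu)$. Lemma \ref{induced}(1) and Frobenius reciprocity give
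\begin{equation}\label{base}
C_J(M,\nu)=C(M,\nu)\otimes_{R^{I(\nu)}}R^J\qquad\text{for }J\subseteq I(\nu).
\end{equation}

\begin{lm}\label{vanish}
Suppose that $M$ has a good filtration, $\nu\perp J$, and $(\nu,\alpha)\geq-1$ for all positive roots $\alpha$. Then $H^1(P_J,F[\fp_J]\otimes M\otimes F_{-\nu})=0$.
\end{lm}
\begin{proof}
By Proposition \ref{facts}(1) and (6), $H^1(B,F[\fu]\otimes M\otimes F_{-\nu})=0$. Each homogeneous component of $F[\fb]$ is filtered by components of $F[\fu]$, so the same holds for $F[\fb]$. For any $B$-module $D$, the edge map $H^1(P_J,\ind_B^{P_J}D)\to H^1(B,D)$ is injective. Finally, $F[\fp_J]$ is a direct summand of $\ind_B^{P_J}F[\fb]$ by Lemma \ref{induced}(1).
\end{proof}

The next lemma adapts an argument used for cotangent bundles in \cite{broer, klt}. Let $s_i$ be the reflection in $\alpha_i$.

\begin{lm}\label{reflect}
Let $(\lambda,\alpha_i)=1$, and let $J$ be orthogonal to $\lambda$ and $\alpha_i$. There is an isomorphism $C_J(M,\lambda)\to C_J(M,s_i\lambda)$ that raises degrees by $1$ and is semilinear for the automorphism $s_i$ of $R^J$.
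\end{lm}
\begin{proof}
Put $H=J\cup\{\alpha_i\}$ and $\ind=\ind_{P_J}^{P_H}$, so that $P_H/P_J\simeq\mathbb P^1$. Let $E$ be the simple $L_H$-module with weights $-\lambda$ and $-s_i\lambda$. By Lemma \ref{induced}(2), $\ind(F[\fp_J]\otimes F_{-\lambda})\simeq F[\fp_H]\otimes E$. The equation of the hyperplane $\fp_J\subset\fp_H$ gives an exact sequence
\[0\to F[\fp_H]\otimes F_{\alpha_i-s_i\lambda}\to F[\fp_H]\otimes F_{-s_i\lambda}\to F[\fp_J]\otimes F_{-s_i\lambda}\to0,\]
whose first map has degree $1$. The weights $\alpha_i-s_i\lambda$ and $-s_i\lambda$ define line bundles of degrees $-3$ and $-1$ on $\mathbb P^1$, and $R^1\ind F_{\alpha_i-s_i\lambda}\simeq E$. Hence $\ind(F[\fp_J]\otimes F_{-s_i\lambda})$ is $F[\fp_H]\otimes E$ with degrees raised by $1$.

We obtain an equivariant $F[\fp_H]$-linear isomorphism between the two induced modules. It is compatible with evaluation, so it gives the required isomorphism. Semilinearity can be checked on the fibres at regular $h\in\ft$. On the weight spaces $E_{-\lambda}$ and $E_{-s_i\lambda}$, an element $f\in R^J$ acts by $f(h)$ and $f(s_ih)$ in the first module, and by $f(s_ih)$ and $f(h)$ in the second.
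\end{proof}

Let $e$ be the sum of the simple root vectors of $\fl_I$, and grade $\g=\bigoplus\g(k)$ by the sum of the positive coroots of $\Phi_I$. This cocharacter is associated with $e$. As $p$ is good, the centralizer of $e$ lies in $\bigoplus_{k\geq0}\g(k)$ (see \cite[\S5]{jan2}, \cite{prem}). By duality,
\begin{equation}\label{lef}
\ad e:\g(k)\to\g(k+2)\text{ is injective for }k<0\text{ and surjective for }k\geq-1.
\end{equation}

\begin{lm}\label{nine}
Let $\mu\notin\Phi_I$ be a root with $(\mu,\alpha)\leq0$ for all $\alpha\in I$, and let $J=I\cap\mu^\perp$. Then $R^J/(R^I_+,\mu)$ vanishes in degrees greater than $9$.
\end{lm}
\begin{proof}
The root vectors with roots in $W_I\mu$ span a minuscule direct summand $E$ of the $L_I$-module $\g$. It has a basis $v_\eta$, $\eta\in W_I\mu$, such that $e v_\eta=\sum_{\alpha\in I}v_{\eta+\alpha}$; terms with $\eta+\alpha\notin W_I\mu$ are omitted. By Borel's theorem, $R^J/(R^I_+)$ is the cohomology ring, with coefficients in $F$, of the corresponding complex minuscule flag variety. By Chevalley's formula, multiplication by $\mu$ in the Schubert basis has, up to sign, the same matrix as $e$. So our quotient is $E/eE$, where the degree of $v_\eta$ is the height of $\eta-\mu$.

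Let $d$ be the dimension of the flag variety, and $b_k$ the dimension of the part of $E$ of degree $k$. This part lies in $\g(2k-d)$. By \eqref{lef}, $E/eE$ vanishes in degrees $k>d/2$, and has dimension $b_k-b_{k-1}$ in degrees $k\leq d/2$. This proves the lemma for $d<20$.

A component of $I$ of type $A_m$, $D_m$, $E_6$ or $E_7$ contributes to $d$ at most $(m+1)^2/4$, $m(m-1)/2$, $16$ or $27$, respectively. As $I$ is a proper subdiagram, only two cases remain. For a half-spin module of $D_7$ we have $d=21$ and $\sum b_kz^k=\prod_{j=1}^6(1+z^j)$, so $b_9=b_{10}=5$. For $E_7$ we have $d=27$ and $\sum b_kz^k=(1+z^5)(1+z^9)(1+z+\dots+z^{13})$, so $b_9=\dots=b_{13}=3$.
\end{proof}

\begin{pr}\label{e8}
For every $n\geq0$ and every dominant $\lambda$, the module $C(\g^{\otimes n},\lambda)$ is concentrated in degree $0$.
\end{pr}
\begin{proof}
Put $I=I(\lambda)$. The roots outside $\Phi_I$ with prescribed coefficients at the simple roots outside $I$ form one $W_I$-orbit. So $\g$ has a $P_I$-stable filtration, passing through $\fu_I$ and $\fp_I$, whose sections are $\fl_I$ and minuscule $L_I$-modules. By Lemma \ref{induced}(2), the induced filtration of $F[\fp_I]\otimes\g$ can be refined so that it has the following sections.
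\begin{itemize}
\item The modules $D_\mu=\ind_{P_J}^{P_I}(F[\fp_J]\otimes F_\mu)$. Here $\mu$ is a root with $(\mu,\alpha)\leq0$ for all $\alpha\in I$, and $J=I\cap\mu^\perp$.
\item The module $D_0\subseteq F[\fp_I]\otimes\fl_I$, freely generated by a basis of the centre of $\fl_I$ and by all the gradients.
\end{itemize}
For a root $\mu$ as above, the weight $\lambda-\mu$ is dominant unless $\mu=\alpha_i$ and $(\lambda,\alpha_i)=1$. In that case it equals $s_i\lambda$. Lemma \ref{vanish} applies in both cases. Using the edge map again, we get
\begin{equation}\label{h1}
H^1(P_I,D\otimes M\otimes F_{-\lambda})=0
\end{equation}
for every section $D$ and every $M$ with a good filtration.

We first show that, for such $M$,
\begin{equation}\label{euler}
C(M,\lambda)\text{ is concentrated in degrees divisible by }p,\qquad R^I_+C(M,\lambda)=0.
\end{equation}
Let $\xi\in K_I(M,\lambda)$ have degree $k$. Its differential takes values in $M\otimes\fp_I^*=M\otimes\g/\fu_I$. By \eqref{h1} for the sections of $F[\fp_I]\otimes\fu_I$, the differential lifts to $K_I(M\otimes\g,\lambda)$. By Euler's identity, evaluation sends the lift to $k\xi$. This proves the first assertion. The second follows, because the generators of $R^I$ have degrees prime to $p$.

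We now use induction on $n$, for all $\lambda$ at once. Restriction to $\ft$ shows that $K_I(F,\lambda)$ is $0$ for $\lambda\neq0$ and is $R^W$ for $\lambda=0$. So the case $n=0$ follows from \eqref{euler}.

Assume the statement for $M=\g^{\otimes n}$. For a section $D$, let $C_D$ be the cokernel of the evaluation map
\[(D\otimes M\otimes\g\otimes F_{-\lambda})^{P_I}\to(D\otimes M\otimes F_{-\lambda})^{P_I},\]
and put $\overline C_D=C_D/R^I_+C_D$. By \eqref{h1} and \eqref{euler}, $C(M\otimes\g,\lambda)$ has a filtration whose sections are quotients of the modules $\overline C_D$. We must show that these sections vanish in positive degrees divisible by $p$. Note that $C_{D_\mu}=C_J(M,\lambda-\mu)$.

{\it Case 1: $D=D_\mu$, and $\nu=\lambda-\mu$ is dominant.} Put $I'=I(\nu)$. Then $J=I\cap I'=I'\cap\mu^\perp$. By \eqref{base} and the induction hypothesis, the $R^J$-module $\overline C_D$ is generated in degree $0$ and is killed by $R^I_+$ and $R^{I'}_+$. Hence it is killed by $\mu=\lambda-\nu$. The root $\mu$ cannot be orthogonal to both $\lambda$ and $\nu$. So Lemma \ref{nine} applies to $(I,\mu)$ or to $(I',-\mu)$, and $\overline C_D$ vanishes in degrees greater than $9$.

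{\it Case 2: $D=D_{\alpha_i}$, and $(\lambda,\alpha_i)=1$.} By Lemma \ref{reflect}, \eqref{base} and the induction hypothesis, $\overline C_D$ is generated in degree $1$ and is killed by $s_i(R^I_+)$. It is also killed by $\lambda$, hence by $\alpha_i=\lambda-s_i\lambda$. Applying $s_i$ and Lemma \ref{nine}, we see that it vanishes in degrees greater than $10$. This suffices, since $p\geq11$.

{\it Case 3: $D=D_0$.} By the induction hypothesis, $\overline C_D$ is spanned by the classes of $\xi\otimes z$, where $\xi\in K_I(M,\lambda)$ has degree $0$ and $z$ is a generator of $D_0$. The exponents of $L_I$ greater than $10$ are distinct, and lie among $11,13,17,19,23,29$. So we need only consider a gradient $z$ of degree $p$, and there is at most one.

Consider the $p$-th power map $x\mapsto x^{[p]}$, an invariant element of $F[\fp_I]\otimes\fp_I$ of degree $p$. It preserves every $\fp_J$, so its image in $F[\fp_I]\otimes\fl_I$ lies in $D_0$ by Lemma \ref{induced}(2). Being invariant, this image is congruent to $cz$ modulo $R^I_+D_0$, for some $c\in F$. Since $p$ is an exponent, $\Phi_I$ has roots of height $p$, and \eqref{lef} gives $(\ad e)^p\neq0$. Thus $e^{[p]}\neq0$. As $R^I_+$ vanishes at $e$, we conclude that $c\neq0$. On the other hand,
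\[60\,(x^{[p]},y)=\tr\bigl((\ad x)^{p-1}\ad x'\ad y\bigr)\big|_{x'=x},\]
so $\xi\otimes x^{[p]}$ lies in the image of the evaluation map. Hence $\xi\otimes z$ gives zero in the corresponding section of $C(M\otimes\g,\lambda)$.
\end{proof}

\section{The first reduction}

In characteristic zero the following lemma is known \cite{brion}.

\begin{lm}\label{e7}
For $G=E_7$, the algebra $F[V]^U$ is freely generated by five weight vectors of degrees $1,2,3,4,4$, whose weights do not depend on $p$.
\end{lm}
\begin{proof}
Let $d_1,d_2,d_3=N$ be the leading principal minors on $\bf A$. They are invariant under the standard maximal unipotent subgroup $U'$ of $E_6$. By Gaussian elimination, a general element of $\bf A$ is $U'$-conjugate to a diagonal one. So a homogeneous weight vector in $F[{\bf A}]^{U'}$ is a multiple of a Laurent monomial in the $d_i$. The $d_i$ are distinct irreducible polynomials, hence $F[{\bf A}]^{U'}=F[d_1,d_2,d_3]$.

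We may take $U$ to be generated by the maps \eqref{radical} and by $U'$, acting in this way on the coordinate $b$. The maps \eqref{radical} preserve $\alpha$,
\[c=\alpha b-a^\#\quad\text{and}\quad f=\alpha^2\beta-\alpha t(a,b)+2N(a).\]
Where $\alpha\neq0$, each of their orbits contains exactly one point with $a=0$, namely $(\alpha,0,c/\alpha,f/\alpha^2)$. Moreover, $\alpha^2\Delta=f^2+4N(c)$. Therefore
\[F[V]^U[\alpha^{-1}]=F[\alpha^{\pm1},d_1(c),f,d_2(c),\Delta].\]
For $\alpha=0$, $b=0$ and $a=\mathrm{diag}(a_1,a_2,a_3)$, the last four generators become
\[-a_2a_3,\quad 2a_1a_2a_3,\quad a_1a_2a_3^2,\quad 4\beta a_1a_2a_3.\]
So they are algebraically independent modulo $\alpha$. Hence no negative power of $\alpha$ occurs in the expression of an element of $F[V]^U$.
\end{proof}

For a module $E$ and $k\geq1$, let $Z^kE$ be the kernel of the multiplication map $E\otimes S^{k-1}E\to S^kE$.

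\begin{pr}\label{kernel}
For $E=V$ and $E=V^*$, all $S^kE$ and $Z^kE$ have good filtrations.
\end{pr}
\begin{proof}
We may assume that $p>0$. For $G_2$ and $Spin(7)$, all $\Lambda^kV$ have good filtrations by \cite[Sections 3 and 5]{zs}. The statement then follows from the Koszul complex, by induction on $k$ and Proposition \ref{facts}(1).

Let $G=E_7$. By Lemma \ref{e7}, the numbers $\dim(S^kE)^U_\lambda$ are the same as in characteristic zero. So $S^kE$ has a good filtration by Proposition \ref{facts}(3). The image of $(V^*\otimes F[V])^U$ in $F[V]^U$ is an ideal. By Euler's identity it contains the five generators, since their degrees are prime to $p$. Thus $(E\otimes S^{k-1}E)^U\to(S^kE)^U$ is onto. This means that $\Ext^1_G(V(\lambda),Z^kE)=0$ for all $\lambda$.

The assertion passes from $E$ to its direct summands. Both $27$-dimensional modules of $E_6$ are summands of the $56$-dimensional module, and the $26$-dimensional module of $F_4$ is a summand of $\bf A$. So Proposition \ref{facts}(5) settles $E_6$ and $F_4$.

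Let $G=E_8$. The modules $S^k\g$ have good filtrations by Proposition \ref{facts}(6). By Proposition \ref{e8} with $\lambda=0$, the map
\[(M\otimes\g\otimes S^{k-1}\g)^G\to(M\otimes S^k\g)^G\]
is onto for $M=\g^{\otimes n}$. The members of $\X$ are summands of such modules, and every dominant weight is the highest weight of one of them. So the map is onto for all tilting $M$. By Proposition \ref{facts}(1) and (4), it is then onto for all finite-dimensional $M$ with a good filtration. Taking $M=V(\lambda)^*$ gives $\Ext^1_G(V(\lambda),Z^k\g)=0$.
\end{proof}

\begin{cor}\label{restitution}
Every element of $F[V^n]^G$ is a restitution.
\end{cor}
\begin{proof}
Let $E$ be $V$ or $V^*$. If $M$ has a good filtration, then $H^1(G,M\otimes Z^kE)=0$. So $(M\otimes E\otimes S^{k-1}E)^G\to(M\otimes S^kE)^G$ is onto. Apply this repeatedly to the factors of a multihomogeneous component of $F[V^n]$.
\end{proof}

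\section{The second reduction}

\begin{pr}\label{triples}
Let $\nu,\lambda,\mu$ be extremal weights of $X,X_1,X_2\in\X$, with $\nu+\lambda+\mu=0$. Then some constructible form on $X\otimes X_1\otimes X_2$ is non-zero at $x_\nu\otimes x_\lambda\otimes x_\mu$.
\end{pr}
\begin{proof}
We use induction on the largest of the three lengths and, for a fixed largest length, on the number of weights attaining it. Let $\nu$ be a longest weight.

Suppose that $X$ is small or trivial. By Lemma \ref{split}, so are $X_1$ and $X_2$. Consider the weights modulo the root lattice and, for $Spin(7)$ and $F_4$, modulo the lattice of long roots. Up to order, only the following cases are possible.
\begin{itemize}
\item One module is trivial and the other two are dual. We use the pairing.
\item One module is $\g$ and the other two are dual. We use the action of $\g$. If $\eta$ and $\eta+\alpha$ are extremal weights of one module, then $\langle\eta,\alpha^\vee\rangle=-1$, so $e_\alpha x_\eta\neq0$.
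\item The modules are $Y,V,V$ for $Spin(7)$, or $Y,V,\g$ for $E_7$. We use the inclusion of $Y$, whose relevant coefficients were shown to be non-zero after \eqref{fixed}.
\item The modules are $V,V,V$ for $G_2$, $F_4$ or $E_6$, or their duals for $E_6$. Then $W$ is transitive on the possible triples of weights. The basic trilinear form is non-zero on one of them, since it contains the trace of a product of three octonions.
\end{itemize}

Otherwise $X$ has a splitting $\sigma:X\to X'\otimes X''$, with orbit $O$. For $\eta\in O$ we have
\[|\eta+\lambda|^2+|\eta+\mu|^2=|\lambda|^2+|\mu|^2-2(\eta,\nu-\eta)\leq|\lambda|^2+|\mu|^2.\]
Interchanging $\lambda$ and $\mu$ if necessary, we may assume that the minimum of $|\eta+\lambda|^2$ on $O$ is at most $\frac12(|\lambda|^2+|\mu|^2)$. Let it be attained at $\eta_0$, and put $\xi=-\eta_0-\lambda$. The triples
\[(\eta_0,\lambda,\xi)\quad\text{and}\quad(\nu-\eta_0,\mu,-\xi)\]
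have sum zero. Both precede $(\nu,\lambda,\mu)$ in the induction. Indeed, $\eta_0$ and $\nu-\eta_0$ are shorter than $\nu$, and $|\xi|\leq|\nu|$, with equality only if $|\lambda|=|\mu|=|\nu|$.

Choose $Z\in\X$ with extremal weight $\xi$. The induction hypothesis gives forms on $X'\otimes X_1\otimes Z$ and $X''\otimes X_2\otimes Z^*$ for the two triples. Sum their product over dual bases of $Z$ and $Z^*$, and call the result $\phi$. Composing with $\sigma$ gives a constructible form whose value at $x_\nu\otimes x_\lambda\otimes x_\mu$ is
\[\sum_{\eta\in O}c_\eta\,\phi(x'_\eta\otimes x''_{\nu-\eta}\otimes x_\lambda\otimes x_\mu).\]
The term with $\eta=\eta_0$ is non-zero, because $\dim Z_\xi=1$. A term with $|\eta+\lambda|>|\xi|$ vanishes, because $-\eta-\lambda$ is then not a weight of $Z$.

The remaining $\eta$ are those that minimize $(\eta,\lambda)$ on the $W_\nu$-orbit $O$. They form one orbit of the stabilizer of $\lambda$ in $W_\nu$. This stabilizer is generated by the reflections in the roots orthogonal to $\nu$, $\lambda$ and $\mu$. By \eqref{fixed}, its elements have representatives in $G$ that fix $x_\nu$, $x_\lambda$ and $x_\mu$. Hence the remaining terms are all equal. Their number is at most $|O|$ and divides $|W|$, so it is non-zero in $F$.
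\end{proof}

\begin{pr}\label{multilinear}
Every multilinear invariant is a linear combination of multilinear contractions.
\end{pr}
\begin{proof}
For each $i$ choose a module $X(\omega_i)$ of highest weight $\omega_i$ from the table in Section 4. For dominant $\lambda=\sum\lambda_i\omega_i$ put $X(\lambda)=\bigotimes X(\omega_i)^{\otimes\lambda_i}$.

Let $\mu$ be a weight of $V$ with $\lambda+\mu$ dominant. Let $m(\lambda,\mu)$ be the multiplicity of $V(\lambda+\mu)$ in $V(\lambda)\otimes V$ in characteristic zero. By \cite{prv}, it is the dimension of the space of $v\in V_\mu$ killed by all $e_{\alpha_i}^{\lambda_i+1}$. All non-zero weights of $V$ are extremal, so $m(\lambda,\mu)=1$ for $\mu\neq0$. The weight $0$ occurs for $G_2$, $F_4$ and $E_8$. In these cases $m(\lambda,0)$ is the number of $i$ such that $\lambda_i>0$ and $\alpha_i$ is a weight of $V$.

We claim that there are $m(\lambda,\mu)$ constructible maps $X(\lambda)\otimes V\to X(\lambda+\mu)$ with
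\[x_\lambda\otimes v\mapsto\ell(v)\,x_{\lambda+\mu}\qquad(v\in V_\mu),\]
whose functionals $\ell\in V_\mu^*$ are linearly independent. For $\mu\neq0$ this is Proposition \ref{triples}.

For $\mu=0$ we act on one factor of $X(\lambda)$. It is enough to give maps $X(\omega_i)\otimes V\to X(\omega_i)$ with independent functionals, one for each $\alpha_i$ that is a weight of $V$. For $E_8$ take the action of $\g$, whose functionals are the $\omega_i$. For $G_2$ take the product $V\otimes V\to V$ defined by the trilinear form, whose functional is non-zero. For $F_4$ take the projected Jordan product on $V$, and its extension to $\Lambda^2V$ by the Leibniz rule. Here $V_0$ consists of the traceless matrices $\mathrm{diag}(a_1,a_2,a_3)$, which act on the three off-diagonal octonion entries by $-a_1/2$, $-a_2/2$, $-a_3/2$. The top two weights of $V$ are neither orthogonal nor opposite, so they belong to different entries. Up to numbering, the functionals are $-a_1/2$ and $-(a_1+a_2)/2$. The claim is proved.

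Now take a sequence $(\mu_1,\ldots,\mu_n)$ of weights of the factors of $V^{\otimes n}$, with dominant partial sums and total sum $0$. Choose one of the above maps at each step, and compose. This gives a constructible form on $V^{\otimes n}$. The number of forms obtained from all sequences and choices is the dimension of the space of $n$-linear invariants in characteristic zero. By Proposition \ref{facts}(2), this is also its dimension over $F$. It remains to prove linear independence.

Refine the dominance order to a total order, and order sequences lexicographically. Consider a form attached to $(\mu_k)$, and a tensor product of weight vectors whose sequence of weights $(\nu_k)$ is greater than $(\mu_k)$. Let $k$ be the first place where they differ. Then $\nu_1+\dots+\nu_k$ is not a weight of $X(\mu_1+\dots+\mu_k)$, so the form vanishes on this tensor. On $V_{\mu_1}\otimes\dots\otimes V_{\mu_n}$, the forms attached to $(\mu_k)$ restrict to the products $\ell_1\otimes\dots\otimes\ell_n$, which are independent. So the whole system is block triangular and independent.

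For $E_7$ and $p=7$, Lemma \ref{seven} returns us to the original contractions.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be one of $G_2$, $Spin(7)$, $F_4$, $E_6$, $E_7$, $E_8$, with the module, basic forms and excluded primes listed in the Introduction. If $p$ is not excluded, then for every $n$ the algebra $F[V^n]^G$ is spanned by the contractions of the basic forms. If $p$ is excluded, then $F[V]^G$ contains an invariant that is not even a restitution.
\end{theorem}
\begin{proof}
The first statement follows from Corollary \ref{restitution} and Proposition \ref{multilinear}. The second is Proposition \ref{sharp}.
\end{proof}

\begin{cor}\label{uniform}
Let $G$ be split. For every $n$ there is a finite set of contractions that generates $F[V^n]^{G(F)}$ for all infinite fields $F$ of non-excluded characteristic.
\end{cor}
\begin{proof}
Let $\Bbbk$ be obtained from $\mathbb Z$ by inverting the excluded primes. The group, the module and all contractions are defined over $\Bbbk$. Let $A$ be the algebra of invariants of the group scheme in $\Bbbk[V^n]$, and let $A_0\subseteq A$ be the span of the contractions. The quotient $\Bbbk[V^n]/A$ is torsion-free. So $A\otimes F$ embeds into $F[V^n]^G$ for every algebraically closed field $F$ over $\Bbbk$. By Theorem \ref{main}, this embedding is bijective and $A_0\otimes F\to A\otimes F$ is onto. The homogeneous components of $A$ are finitely generated $\Bbbk$-modules, hence $A_0=A$.

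The algebra $A$ is finitely generated \cite{sesh}, so finitely many contractions generate it. This proves the statement for algebraically closed fields. It follows for infinite fields, because $G(F)$ is dense in $G$.
\end{proof}

\begin{rem}\label{back}
For $Spin(7)$, a single summation in one or two basic forms gives a multilinear invariant of degree at most $6$. By the computation in \cite[Lemma 7.6]{zs}, this is a polynomial in the basic forms. So the summations can be removed one at a time, and Theorem \ref{main} gives generation in degrees $2$ and $4$. This is \cite[Theorem 7.10]{zs}, from which the statement for $G_2$ is deduced there. In general the summations cannot be removed: for $E_8$, already $F[\g]^G$ has a generator of degree $30$.
\end{rem}

\end{document}
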